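\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\A{\mathcal{A}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Qb{\overline{\Q}}
\newcommand\Fp{\mathbb{F}_p}
\newcommand\fp{\mathfrak{p}}
\newcommand\cO{\mathcal{O}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\End{\operatorname{End}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\mult{\operatorname{mult}}
\newcommand\ord{\operatorname{ord}}
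\newcommand\dv{\operatorname{div}}

\begin{document}
\title{Algebraic independence of finite periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite periods, Frobenius endomorphism, algebraic independence, abelian variety}

\begin{abstract}
We prove algebraic independence results for the finite periods of abelian varieties. If the endomorphism algebra is an imaginary quadratic field of signature $(r,s)$, with $r>s\geq 1$, then at least $r/s$ of the finite periods are algebraically independent.
\end{abstract}
\maketitle

%
%
\section{Introduction}
The periods of an abelian variety over a number field are the integrals of its algebraic de Rham classes along closed loops. They have counterparts in the ring
\[
\A:=\frac{\prod_p\Fp}{\bigoplus_p\Fp}.
\]
Let $A$ be an abelian variety or a smooth projective curve over a number field, viewed as a variety over $\Q$. The crystalline Frobenius at $p$, reduced modulo $p$ for all large $p$, gives an endomorphism of $H^1_{dR}(A)\otimes_\Q\A$. Following Rosen (\cite{Ros20}, \S4, and \cite{Ros18}), we call its matrix entries in a $\Q$-basis the \emph{finite periods} of $A$. Elements of $\A$ are \emph{algebraically independent} if no non-zero polynomial with rational coefficients vanishes on them.

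Rosen \cite{Ros20} determined the corresponding periods of varieties of dimension $0$, and showed that they are algebraic over $\Q$. In positive dimension one expects every relation among finite periods to come from geometry. The results known in this direction concern mostly one element at a time. Luca and Zudilin \cite{LZ25a,LZ25b} proved that the sequence of Frobenius traces of a non-CM elliptic curve over $\Q$ is transcendental (see \cite{MS26,Tsu26} for further results of this kind). Matsusaka \cite{Mat26} and Bachmann \cite{Bac26} have recently proved non-vanishing theorems for finite zeta values and Fermat quotients.

\subsection{Results}
In this paper we show that a single simple abelian variety, not of CM type, can have arbitrarily many algebraically independent finite periods. We know of no earlier example with two.

\begin{theorem}
\label{th1}
Let $A$ be an abelian variety over a number field. Suppose that $\End(A_{\Qb})\otimes\Q$ is an imaginary quadratic field, whose two embeddings occur in $\Lie A$ with multiplicities $r>s\geq1$. Then at least $r/s$ of the finite periods of $A$ are algebraically independent.
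\end{theorem}

\noindent The number obtained is always at least $2$, and it is $g-1$ when $(r,s)=(g-1,1)$. Abelian varieties of the latter kind exist over $\Qb$ for every $g\geq3$ (\cite{Shi63}, Theorem 5, together with \cite{Mas96}). Here is an explicit family of examples over $\Q$.

\begin{corollary}
\label{cor}
Suppose $f\in\Q[x]$ has degree $m\geq5$ and Galois group $S_m$. Then the smooth projective model of $y^3=f(x)$ has two algebraically independent finite periods. If $m\not\equiv1\bmod 3$, it has three.
\end{corollary}

More generally, suppose that $A$ has dimension $g$ and that $K=\End(A_{\Qb})\otimes\Q$ is a CM field. Write $r_\tau$ for the multiplicity in $\Lie A$ of an embedding $\tau:K\to\Qb$. Choose a CM type $\Phi$ with $r_\tau\geq r_{\bar\tau}$ for all $\tau\in\Phi$, and put
\[
s:=\sum_{\tau\notin\Phi}r_\tau\leq g/2.
\]
We assume $s\geq1$, which excludes only the varieties of CM type. Let $A_0$ be an abelian variety over a number field with complex multiplication of type $(K,\Phi)$.

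\begin{theorem}
\label{th2}
Among the finite periods of $A$ and of $A_0$, at least $g/s-1$ are algebraically independent.
\end{theorem}

Both theorems come from an estimate for the number of primes at which a system of relations can hold. Let $k$ be a number field that contains the conjugates of $K$, and over which $A$, $A_0$ and their actions of $K$ are defined. The dual $H$ of $H^1_{dR}(A/k)$ splits as $H^+\oplus H^-$, where $K$ acts on $H^+$ through the embeddings in $\Phi$ and on $H^-$ through the others. Both summands have dimension $g$. Let $\fp$ be a prime of $k$ with residue field $\Fp$, with $p$ large. Write $\pi$ for the Frobenius endomorphism of $A$ modulo $\fp$, and $\varpi\in K$ for that of $A_0$. Then $\varpi$ is invertible on $H^-$ modulo $\fp$ (see \S\ref{secgraph}). After fixing a basis of $H^-$, we obtain a matrix
\[
U_\fp:=\varpi^{-1}\pi\,\big|_{H^-}\in M_g(\Fp).
\]
Let $S$ be the set of such $\fp$ for which the characteristic polynomial of $\pi$ over $K$ has no root in $K$. This set has positive lower density (Lemma \ref{lemdens}).

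\begin{theorem}
\label{th3}
Let $Z$ be a closed subvariety, defined over $k$ and of dimension $e$, of the affine space of $g\times g$ matrices. Then
\[
\#\big\{\fp\in S: p\leq X,\ U_\fp\text{ lies on $Z$ modulo $\fp$}\big\}=O\big(X^{(e+1)s/g}\big).
\]
\end{theorem}

The proof starts from the observation that the graph of $\pi/\varpi$ is an abelian subvariety of $A\times A$ modulo $\fp$ whose degree is only $O(p^s)$, and whose de Rham homology can be read off from $U_\fp$. This forces a certain matrix of polynomials, of degree $O(X^{s/g})$, to lose half of its rank at $U_\fp$ for every $p\leq X$. In characteristic $0$ the matrix has full rank at all relevant points, and an arithmetic B\'ezout inequality then bounds the number of primes.

Several ingredients are borrowed. The graph of Frobenius appears with an auxiliary function in Bombieri's version of Stepanov's method \cite{Bom73}. The use of quasi-periodic functions for algebraic independence follows Chudnovsky \cite{Chu84}, the zero estimate is proved by Philippon's method \cite{Phi86}, and the use of determinants vanishing to high order is modelled on Laurent and Roy \cite{LR99}. A loss of rank modulo many primes is also the mechanism of \cite{Bac26,Mat26}. The algebraicity theorems of the Chudnovskys, Andr\'e and Bost (see \cite{Bos01}) bring Frobenius into transcendence arguments in another way, through derivatives of order at least $p$. The derivatives used here have order $O(p^{s/g})$.

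Our results fall short of the full conjecture on relations among finite periods. In \S\ref{secper} we say what is left open.

%
%
\section{The graph of Frobenius}
\label{secgraph}
We keep the notation of Theorem \ref{th3}, and put $n=2g/[K:\Q]$. An isogeny changes the Frobenius matrices only by a fixed change of basis, so we may assume that $\cO_K$ acts on $A$ and on $A_0$. Fix a symmetric very ample line bundle $\cL$ on $A$, and put
\[
Y=A\times A,\qquad \cM=\cL\boxtimes\cL.
\]
Degrees of subvarieties of $Y$ are taken with respect to $\cM$. The Rosati involution $\dagger$ is complex conjugation on $K$. Hence $H^+$ and $H^-$ are isotropic, and dual to each other, for the pairing $\langle\,,\rangle$ defined by $\cL$.

We spread everything out over $R=\cO_k[1/N]$, where the integer $N$ will be enlarged finitely many times. In particular $N$ is divisible by the discriminant of $k$, the modules $H^\pm$ are free over $R$, and the pairing is perfect. From now on $\fp$ is a prime of $R$ with residue field $\Fp$, and a subscript $\fp$ denotes reduction. The constants $c_1,c_2,\ldots$ depend only on these fixed data.

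For an abelian variety or abelian scheme $C$, let $H(C)$ be the dual of $H^1_{dR}(C)$. If $C$ is defined over $\Fp$, let $D(C)$ be the dual of $H^1_{crys}(C/\Z_p)$. We use the following standard facts (see \cite{BBM82}). The module $D(C)$ is free over $\Z_p$, with reduction $H(C)$. An abelian subvariety of $C$ gives a direct summand of $D(C)$. The determinant of an isogeny on these modules has the same $p$-adic valuation as its degree.

Write $D=D(A_\fp)$. Since $k_\fp=\Q_p$, each embedding $\tau$ maps $\cO_K$ to $\Z_p$, and there are decompositions
\[
D=\bigoplus_\tau D_\tau=D^+\oplus D^-,
\]
with each $D_\tau$ of rank $n$. The traces of the elements $a\pi^j$, for $a\in K$, are rational and independent of the cohomology theory. So $\pi$ has a characteristic polynomial $P_\fp\in K[t]$ of degree $n$, which can be computed on $D$ or on any Tate module, and $\deg(c-\pi)=N_{K/\Q}P_\fp(c)$ for $c\in K$.

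\begin{lemma}
\label{lemval}
We have $D_\tau/\pi D_\tau\cong\Fp^{\,r_\tau}$. Moreover $\varpi\bar\varpi=p$, and the valuation of $\tau(\varpi)\in\Z_p$ is $1$ for $\tau\in\Phi$ and $0$ for $\tau\notin\Phi$.
\end{lemma}
\begin{proof}
The differential of $\pi$ is zero, so $\pi D$ lies in the kernel of the surjection $D\to\Lie A_\fp$. Both submodules have index $p^g$, so $D/\pi D\cong\Lie A_\fp$. This gives the first claim. The same argument for $A_0$ gives the valuations of $\varpi$, and $\varpi\bar\varpi=p$ because $\varpi$ is a Weil number.
\end{proof}

\begin{definition}
For $x\in\End(H^-)$, with coefficients in any $R$-algebra, define $x^\dagger\in\End(H^+)$ by $\langle xh,h'\rangle=\langle h,x^\dagger h'\rangle$. We put
\[
W(x):=\big\{(h,xh):h\in H^-\big\}\oplus\big\{(x^\dagger h,h):h\in H^+\big\}\subset H(Y).
\]
\end{definition}

\noindent Fixed bases of $H^\pm$ give a basis $w_1(x),\ldots,w_{2g}(x)$ of $W(x)$, whose coordinates are polynomials over $R$ of degree at most $1$ in the entries of $x$.

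\begin{theorem}
\label{thgraph}
Let $B\subset Y_\fp$ be the image of $(\varpi,\pi):A_\fp\to Y_\fp$. Then
\[
H(B)=W(U_\fp),\qquad \deg B=2^g(\cL^g)\,p^s.
\]
\end{theorem}
\begin{proof}
Put $u=\varpi^{-1}\pi$. By Lemma \ref{lemval}, $u$ preserves $D^-$, and its determinant there has valuation $s$. Since $u^\dagger u=p^{-1}\pi^\dagger\pi=1$, the map $u^{-1}$ on $D^+\otimes\Q$ is adjoint to $u$ on $D^-\otimes\Q$. Thus $u^{-1}$ preserves $D^+$, again with determinant of valuation $s$. The module
\begin{equation}
\label{eqD}
\big\{(h,uh):h\in D^-\big\}\oplus\big\{(u^{-1}h,h):h\in D^+\big\}
\end{equation}
is a direct summand of $D\oplus D$ that spans the graph of $u$ over $\Q_p$. The same is true of $D(B)$, so $D(B)$ is equal to \eqref{eqD}. Reduction modulo $p$ gives $H(B)=W(U_\fp)$.

The first projection $\mathrm{pr}_1:B\to A_\fp$ is an isogeny whose degree divides $\deg\varpi=p^g$. By \eqref{eqD} this degree is $p^s$. Finally, $\varpi^*\cL$ and $\pi^*\cL$ are both numerically equivalent to $\cL^{\otimes p}$. Hence $\cM|_B$ is numerically equivalent to $\mathrm{pr}_1^*\cL^{\otimes2}$, and the formula for $\deg B$ follows.
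\end{proof}

Because $B$ has small degree, it cannot be very tangent to the reduction of an abelian subvariety of small degree. Since $A$ is geometrically simple, every abelian subvariety $C\neq0,Y$ of $Y$, over any algebraically closed field containing $k$, is the image of a non-zero map $(a,b):A\to Y$ with $a,b\in\cO_K$. So $C$ has dimension $g$, is defined over $k$, and has good reduction at $\fp$. The maps $A\to C\to Y$ extend to the abelian schemes over $R$.

\begin{lemma}
\label{lemtrans}
Suppose $\fp\in S$, and let $C$ be as above. If the kernel of
\[
W(U_\fp)\oplus H(C_\fp)\to H(Y_\fp)
\]
has dimension at least $\nu$, then $p^\nu\leq c_1\,p^s\deg C$.
\end{lemma}
\begin{proof}
Let $\alpha,\alpha':B\times C_\fp\to Y_\fp$ be the sum and difference maps. The composite of $A_\fp\times A_\fp\to B\times C_\fp$ with $\alpha$ is given by a $2\times 2$ matrix with commuting entries and determinant $b\varpi-a\pi$. This determinant is an isogeny because $P_\fp$ has no root in $K$. Hence $\alpha$ is an isogeny. By Theorem \ref{thgraph}, the map $D(\alpha)$ has corank at least $\nu$ modulo $p$, so $p^\nu$ divides $\deg\alpha$.

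The bundles $\alpha^*\cM$ and $\alpha'^*\cM$ are nef, and their product is numerically equivalent to $\cM^{\otimes2}\boxtimes\cM^{\otimes2}$. Taking top self-intersections gives
\[
\deg\alpha\cdot\deg Y\leq2^{2g}\binom{2g}{g}\deg B\cdot\deg C.
\]
The lemma now follows from Theorem \ref{thgraph}.
\end{proof}

%
%
\section{Functions on a vector extension}
\label{secfun}
Write $C^\natural$ for the universal vector extension of an abelian scheme $C$. It is an extension of $C$ by a vector group of rank $\dim C$, it commutes with base change, and its Lie algebra is $H(C)$. A homomorphism of abelian schemes induces a homomorphism of these extensions that is linear on the vector groups (see \cite{MM74}, and \cite{BBM82}, \S5.1).

Let $G=Y^\natural$, with projection $q:G\to Y$ and kernel $V$. Thus $\dim V=2g$ and $\dim G=4g$. Let $\cF_L\subset q_*\cO_G$ be the sheaf of functions of degree at most $L$ on the fibres of $q$. The quotient $\cF_L/\cF_{L-1}$ is the trivial bundle with fibre $\operatorname{Sym}^LV^\vee$, and the boundary map $V^\vee\to H^1(Y,\cO_Y)$ defined by $\cF_1$ is an isomorphism. We put
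\[
\Gamma_L:=H^0(Y,\cM\otimes\cF_L)\subset H^0(G,q^*\cM).
\]
For $w\in H(Y)$, let $\partial_w$ be the corresponding invariant vector field on $G$. It preserves each $\cF_L$. Fix a trivialization of $\cM$ near the origin, so that sections can be differentiated there.

\begin{lemma}
\label{lemsec}
After enlarging $N$, there are sections $f_\beta\in\Gamma_{|\beta|}$ over $R$, indexed by $\beta\in\Z_{\geq0}^{2g}$, with the following properties.
\begin{enumerate}
\item The $f_\beta$ are linearly independent over $k$.
\item Let $\partial^\gamma$ be a monomial in the vector fields of a fixed basis of $H(Y)$, and suppose $|\beta|+|\gamma|\leq j$, with $j\geq1$. Then $N^{c_2j}(\partial^\gamma f_\beta)(0)$ lies in $\cO_k$, and all of its conjugates have absolute value at most $(c_3j)^j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose invariant vector fields $\xi_1,\ldots,\xi_{2g}$ on $G$ lifting a basis of $\Lie Y$. Trivialize $\cM$ on a finite affine cover $(Y_i)$, so that a section of $q^*\cM$ is a family of functions with $f_i=t_{il}f_l$. The cocycles $\xi_a(t_{il})/t_{il}$, for $1\leq a\leq2g$, form a basis of $H^1(Y,\cO_Y)$, because the polarization defined by $\cM$ is \'etale in characteristic $0$. Hence there are $y_{a,i}\in\cF_1(Y_i)$ with
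\[
y_{a,l}-y_{a,i}=\xi_a(t_{il})/t_{il},
\]
whose linear parts $y_1,\ldots,y_{2g}$ form a basis of $V^\vee$. The formula $(\nabla_af)_i=\xi_af_i+y_{a,i}f_i$ then defines operators $\nabla_a:\Gamma_L\to\Gamma_{L+1}$. Take a non-zero $\theta\in\Gamma_0$, enlarge $N$ so that all of these data are defined over $R$, and put
\[
f_\beta:=\nabla_1^{\beta_1}\cdots\nabla_{2g}^{\beta_{2g}}\theta.
\]
The leading term of $f_\beta$ on the fibres of $q$ is $y^\beta\theta$, which proves (1).

For (2), choose finitely many generators for the coordinate ring of an affine neighbourhood of the origin. We can write $\theta$, the functions $y_{a,i}$, and the first derivatives of the generators as fixed polynomials in the generators. If a function is written as a polynomial of degree $\delta$, then applying one $\nabla_a$ or one basis vector field increases the degree by $O(1)$, introduces a bounded denominator, and multiplies the sum of the absolute values of the coefficients by $O(\delta+1)$. Now (2) follows by induction.
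\end{proof}

Over an algebraically closed field $\Omega\supset k$, let $W$ be a subspace of $H(Y)$. The \emph{order of $f$ along $W$} at $z\in G$, written $\ord_zf$, is the least $j$ for which some derivative $\partial_{w_1}\cdots\partial_{w_j}f$ with all $w_i\in W$ is non-zero at $z$. It does not depend on the local trivialization.

The next result is a case of the zero estimate of \cite{Phi86}. We include the proof because we need the degree on $Y$ to stay bounded while $L$ grows.

\begin{theorem}
\label{thzero}
There is an integer $c_4\geq1$ with the following property. Let $L\geq1$, and let $W\subset H(Y)\otimes\Omega$ be a subspace of dimension $2g$ other than $\Lie V$. Suppose that some non-zero $f\in\Gamma_L\otimes\Omega$ has order greater than $8gc_4L$ along $W$ at the origin. Then there is an abelian subvariety $C\subset Y$ of dimension $g$ such that
\[
\deg C\leq c_4L^{\nu-g},\qquad\text{where }\nu=\dim\big(W\cap H(C)\big).
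\]
\end{theorem}
\begin{proof}
Let $\overline G=\mathbb{P}(\cF_1)$ be the fibrewise projective completion of $G$, and let $\Delta=\overline G\setminus G$. The group $G$ acts on $\overline G$ and preserves $\Delta$, and $\Gamma_L$ is the space of sections of $q^*\cM(L\Delta)$. Since $\cF_1$ is an extension of trivial bundles, $\Delta$ is nef and $\Delta^{2g+1}=0$. Put $\cN=q^*\cM^{\otimes2}(L\Delta)$. This bundle is nef, and $\deg_\cN\overline G$ is a constant multiple of $L^{2g}$. Choose $c_4$ with
\[
(2g)!\,\deg_\cN\overline G\leq c_4L^{2g},
\]
and put $T=2c_4L$.

The closed sets $E_i=\{z\in G:\ord_zf>iT\}$ satisfy
\[
G\neq E_0\supset E_1\supset\cdots\supset E_{4g}\ni0.
\]
So $\dim E_i=\dim E_{i+1}$ for some $i<4g$. Let $\Sigma$ be a component of $E_{i+1}$ of maximal dimension, and let $G'\neq G$ be the identity component of its stabilizer. A translate of $\Sigma$ contained in $E_i$ is a component of $E_i$. Hence $\Theta=\{z:z+\Sigma\subset E_i\}$ is a finite union of cosets of $G'$.

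Let $\cI$ be the ideal sheaf on $G$ generated by the translates, by points of $\Sigma$, of the derivatives of $f$ along $W$ of order at most $iT$. Its zero set is $\Theta$, and its sections have order greater than $T$ along $W$ at every point of $G'$. We claim that $\cI\otimes\cN$ is generated on $G$ by global sections of $\cN$ on $\overline G$. Let $\theta\in H^0(Y,\cM)$. Since $\cM$ is symmetric, the product
\[
f(z+z')\,\theta(z-z')
\]
is a section of $\cN\boxtimes q^*\cM^{\otimes2}$ on $\overline G\times G$. Differentiate it at most $iT$ times along $W$ in the variable $z'$, and then specialize $z'$ to a point of $\Sigma$. The result is a section of $\cN$. These sections generate $\cI\otimes\cN$, by the Leibniz rule and because $\cM$ has no base points.

Let $\cO$ be the local ring of $G$ at the generic point of $G'$. It is regular, and $\cI\cO$ is primary to its maximal ideal. General linear combinations of the above sections therefore give a system of parameters for $\cO$. Intersect $\overline G$ with their divisors one at a time, discarding at each step the components that do not contain $G'$. Since $\cN$ is nef, the degree never increases. We end with a multiple of $\overline{G'}$, and the multiplicity is the colength of the system of parameters. Thus
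\begin{equation}
\label{eqbez}
\operatorname{length}(\cO/\cI\cO)\cdot\deg_\cN\overline{G'}\leq\deg_\cN\overline G.
\end{equation}

Let $\kappa$ be the codimension of $W\cap\Lie G'$ in $W$. Choose $w_1,\ldots,w_\kappa\in W$ independent modulo $\Lie G'$, and choose $t_1,\ldots,t_\kappa$ in the maximal ideal of $\cO$ with $\partial_{w_a}t_b=\delta_{ab}$ on $G'$. Let $\mathfrak{q}_j\subset\cO$ be the ideal of functions whose derivatives along $W$ of order less than $j$ vanish on $G'$. The monomials of degree $j$ in the $t_a$ are linearly independent in $\mathfrak{q}_j/\mathfrak{q}_{j+1}$ over the residue field, and $\cI\cO\subset\mathfrak{q}_{T+1}$. So the length in \eqref{eqbez} is at least $\binom{T+\kappa}{\kappa}\geq T^\kappa/(2g)!$.

Put $C=q(G')$ and $v=\dim(G'\cap V)$. The fibres of $\overline{G'}\to C$ are linear spaces of dimension $v$, and $q^*\cM$ and $\Delta$ are nef. Hence $\deg_\cN\overline{G'}\geq L^v\deg C$, and \eqref{eqbez} gives
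\begin{equation}
\label{eqobs}
T^\kappa\deg C\leq c_4L^{2g-v}.
\end{equation}

If $C=0$, then $\kappa\geq2g-v$, and $\kappa\geq1$ because $W\neq\Lie V$. This contradicts \eqref{eqobs}, as $T=2c_4L$. Next, $q^{-1}(C)/G'$ is a vector group, and in characteristic $0$ there is no non-zero homomorphism from $C^\natural$ to a vector group. So $G'$ contains the image of $C^\natural$. In particular $C\neq Y$, and therefore $\dim C=g$. The subspace $H(C)$ has codimension $v-g$ in $\Lie G'$, so
\[
\kappa\geq2g-\nu-(v-g).
\]
Since $T\geq L$, the inequality \eqref{eqobs} now gives $\deg C\leq c_4L^{\nu-g}$.
\end{proof}

%
%
\section{Proofs of the theorems}
\label{secproofs}
\noindent We first prove Theorem \ref{th3}, and then deduce the other results from it.
\medskip

We need the Faltings height $h$ of cycles on $\mathbb{P}^m_{\cO_k}$, that is, the arithmetic degree for $\cO(1)$ with the Fubini--Study metric. Call an integral closed subscheme \emph{horizontal} if it is flat over $\cO_k$, and \emph{vertical} otherwise. For a cycle $\cZ$, let $d(\cZ)$ be the degree of its generic fibre. For a polynomial $Q$ over $\cO_k$, let $\|Q\|$ be the maximum, over the complex embeddings of $k$, of the sum of the absolute values of its coefficients. The height has the following properties (\cite{Fal91}, \S2, and \cite{BGS94}, \S3.2).
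\begin{enumerate}
\item It is additive, and non-negative on effective cycles.
\item If $\cZ$ is vertical over a prime $\mathfrak{q}$, then $h(\cZ)$ is the degree of $\cZ$ over $\cO_k/\mathfrak{q}$ multiplied by $\log\#(\cO_k/\mathfrak{q})$.
\item If $\cZ$ is horizontal, and $Q$ is a form over $\cO_k$ that does not vanish identically on $\cZ$, then
\[
h(\cZ\cdot\dv Q)\leq\deg Q\cdot h(\cZ)+[k:\Q]\,d(\cZ)\log\|Q\|.
\]
\end{enumerate}

\begin{lemma}
\label{lembez}
Let $S'$ be a finite set of primes of $k$ of degree one. For each $\fp\in S'$, let $z_\fp$ be an $\Fp$-point of the fibre of $\mathbb{A}^m_{\cO_k}$ over $\fp$, with maximal ideal $\mathfrak{m}_\fp$. Let $\mu$ be a positive integer, let $\delta,\eta\geq1$, and let $\mathcal{Q}$ be a set of polynomials over $\cO_k$ such that every non-zero $Q\in\mathcal{Q}$ satisfies
\[
\deg Q\leq\mu\delta,\qquad[k:\Q]\log\|Q\|\leq\mu\eta,\qquad Q\in\mathfrak{m}_\fp^\mu\ \text{ for all }\fp\in S'.
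\]
Assume that no horizontal subscheme passing through one of the $z_\fp$ is contained in the common zero set of $\mathcal{Q}$. Then for every horizontal $\cZ\subset\mathbb{P}^m_{\cO_k}$ whose generic fibre has dimension $e$,
\begin{equation}
\label{eqw}
w(\cZ):=\sum_{\fp\in S'}\mult_{z_\fp}(\cZ)\log p\ \leq\ \delta^{e+1}h(\cZ)+(e+1)\delta^e\eta\,d(\cZ).
\end{equation}
\end{lemma}
\begin{proof}
Here $\mult$ is the Hilbert--Samuel multiplicity, and we extend $w$ to cycles by linearity. The multiplicity of a projective variety at a rational point is at most its degree, so $w\leq h$ on vertical subschemes.

We use induction on $e$. We may assume that $\cZ$ passes through some $z_\fp$. Choose $Q\in\mathcal{Q}$ that does not vanish identically on $\cZ$, homogenize it, and put $\cZ'=\cZ\cdot\dv Q$. Then
\[
w(\cZ')\geq\mu\,w(\cZ),\qquad h(\cZ')\leq\mu\big(\delta h(\cZ)+\eta\,d(\cZ)\big),\qquad d(\cZ')\leq\mu\delta\,d(\cZ).
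\]
The first inequality holds because passing to the quotient of a local domain by a non-zero element of $\mathfrak{m}^\mu$ multiplies the multiplicity by at least $\mu$ (\cite{Mat86}, Theorems 14.7 and 14.9). Every component of $\cZ'$ satisfies $w\leq\delta^eh+e\delta^{e-1}\eta\,d$. For a vertical component this follows from $w\leq h$. For a horizontal component, which can occur only if $e\geq1$, it is the inductive hypothesis. Summing over the components and dividing by $\mu$ gives \eqref{eqw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We may assume that $Z$ is irreducible. By summing over dyadic ranges, it is enough to count the primes in
\[
S'=\{\fp\in S:X/2<p\leq X\}
\]
for large $X$. Put $L=\lceil c_5X^{s/g}\rceil$ and $J=\binom{L+2g}{2g}$, where the constant $c_5$ is large enough that
\begin{equation}
\label{eqL}
2^g(\cL^g)\,X^s\binom{L+g}{g}\leq\frac J2.
\end{equation}
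Since $1\leq s\leq g/2$, we have $c_4<L\leq p$ for all $\fp\in S'$ once $X$ is large.

Let $x$ be a $g\times g$ matrix of indeterminates. Define a matrix $M(x)$ with $J$ columns by
\[
M(x)_{\gamma,\beta}:=\Big(\partial_{w_1(x)}^{\gamma_1}\cdots\partial_{w_{2g}(x)}^{\gamma_{2g}}f_\beta\Big)(0),\qquad|\gamma|\leq8gc_4L,\quad|\beta|\leq L.
\]
Its entries are polynomials over $R$ of degree $O(L)$. By Lemma \ref{lemsec}, after multiplying $M(x)$ by $N^{O(L)}$, each entry $Q$ has coefficients in $\cO_k$ and satisfies $\|Q\|\leq\exp O(L\log L)$. Let $\mathcal{Q}$ be the set of $J\times J$ minors of this scaled matrix. We will apply Lemma \ref{lembez} with
\[
z_\fp=U_\fp,\qquad\mu=\lceil J/2\rceil,\qquad\delta=O(L),\qquad\eta=O(L\log L).
\]
The bounds on the degrees and sizes of the minors are immediate. Two hypotheses remain to be checked.

\emph{The minors vanish to order $\mu$ at $z_\fp$.} Let $B\subset Y_\fp$ be as in Theorem \ref{thgraph}. The homomorphism $\iota:B^\natural\to G_\fp$ maps $\Lie B^\natural$ onto $W(U_\fp)$. Thus each $\partial_{w_i(U_\fp)}$ is intertwined by $\iota^*$ with an invariant vector field on $B^\natural$. It follows that every $\Fp$-linear relation among the sections $\iota^*f_\beta$ is also a relation among the columns of $M(U_\fp)$. Since $\iota$ is linear on the vector groups, the sections $\iota^*f_\beta$ have degree at most $L$ on the fibres of $B^\natural\to B$. Filtering by this degree, we see that they span a space of dimension at most
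\[
h^0(B,\cM)\binom{L+g}{g}\leq\deg B\cdot\binom{L+g}{g}\leq\frac J2,
\]
by Theorem \ref{thgraph} and \eqref{eqL}. So $M(U_\fp)$ has rank at most $J/2$. Over the local ring at $z_\fp$, invertible column operations therefore put $\mu$ of the columns of $M(x)$ in the maximal ideal. Hence every $J\times J$ minor lies in $\mathfrak{m}_\fp^\mu$.

\emph{The minors do not all vanish on a horizontal subscheme through $z_\fp$.} Suppose that they do, and let $x_0$ be a geometric generic point of the subscheme, with values in $\Omega$. Then the columns of $M(x_0)$ are linearly dependent. By Lemma \ref{lemsec}(1), some non-zero $f\in\Gamma_L\otimes\Omega$ has order greater than $8gc_4L$ along $W(x_0)$ at the origin. We have $W(x_0)\neq\Lie V$, because $H^+$ has non-zero image in $\Lie A$. Theorem \ref{thzero} gives an abelian subvariety $C\subset Y$ of dimension $g$ with
\[
\deg C\leq c_4L^{\nu-g},\qquad\nu=\dim\big(W(x_0)\cap H(C)\big).
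\]
Since $L>c_4$, this forces $\nu\geq g$. The map $W(x)\oplus H(C)\to H(Y)$ is a map of vector bundles over $R[x]$, and its kernel at $x_0$ has dimension $\nu$. The point $z_\fp$ is a specialization of $x_0$, so the kernel at $z_\fp$ has dimension at least $\nu$. Lemma \ref{lemtrans} now gives
\[
p^\nu\leq c_1c_4\,p^sL^{\nu-g}\leq c_1c_4\,p^{\nu+s-g}.
\]
As $s<g$, this is impossible for large $X$.

We apply Lemma \ref{lembez} to the closure of $Z$ in $\mathbb{P}^{g^2}_{\cO_k}$, and obtain
\[
\sum_{\fp\in S',\ U_\fp\in Z}\log p=O\big(L^{e+1}\log L\big).
\]
Each term on the left is at least $\log L$, so the number of terms is $O(L^{e+1})=O(X^{(e+1)s/g})$.
\end{proof}

To pass from Theorem \ref{th3} to statements in $\A$, we need to know that $S$ is large.

\begin{lemma}
\label{lemdens}
The set $S$ has positive lower density among the primes of $k$.
\end{lemma}
\begin{proof}
Let $\ell$ be a prime that splits completely in $K$. An embedding $K\to\Q_\ell$ determines an $n$-dimensional summand of the rational Tate module of $A$. Let $\Gamma\subset\mathrm{GL}_n(\Q_\ell)$ be the image of the Galois group of $k$ on this summand. By Faltings' theorem \cite{Fal83}, $\Lie\Gamma$ acts absolutely irreducibly. So $\Lie\Gamma=\mathfrak{z}\oplus\mathfrak{s}$, where $\mathfrak{z}$ consists of scalars and $\mathfrak{s}$ is the Lie algebra of a semisimple subgroup of $\mathrm{SL}_n$ over $\Q_\ell$.

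This subgroup has an anisotropic maximal torus (\cite{PR94}, Theorem 6.21). No non-zero weight of the torus is defined over $\Q_\ell$. Hence its Lie algebra contains an element $y_0$, which we may take to be small, on which no non-zero weight takes a value in $\Q_\ell$. Every $y\in\mathfrak{s}$ has the eigenvalue $0$ with multiplicity at least that of the zero weight. By continuity of roots, an element $y\in\mathfrak{s}$ close to $y_0$ has no non-zero eigenvalue in $\Q_\ell$. The elements $\sigma=\exp(z+y)$, with $z\in\mathfrak{z}$ small and $y$ close to $y_0$, form a non-empty open subset of $\Gamma$. Any eigenvalue $c\in\Q_\ell$ of such a $\sigma$ is equal to $\exp z$, so $c^n=\det\sigma$.

By the Chebotarev density theorem, the primes $\fp$ of degree one whose Frobenius class meets this open set have positive lower density. Suppose that $P_\fp$ has a root $c\in K$ for such a prime. Then $c^n=(-1)^nP_\fp(0)$. By Lemma \ref{lemval}, the valuation of $\tau(P_\fp(0))$ is $r_\tau$, so $n$ divides every $r_\tau$. But $r_\tau\leq n/2$ for $\tau\notin\Phi$, so this forces $s=0$, which we have excluded.
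\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\alpha_1,\ldots,\alpha_t\in\A$ be the finite periods of $A$ and $A_0$, and let $Z_0\subset\mathbb{A}^t_\Q$ be the spectrum of $\Q[\alpha_1,\ldots,\alpha_t]$. Put $e=\dim Z_0$. On a component of maximal dimension, some $e$ of the coordinates are algebraically independent. The corresponding $\alpha_i$ are then algebraically independent in $\A$, so we must show that $e\geq g/s-1$. The ideal of $Z_0$ is finitely generated, so the point $\alpha_p=(\alpha_{1,p},\ldots,\alpha_{t,p})$ lies on $Z_0$ modulo $p$ for all large $p$.

Let $k_0\subset k$ be the field over which $A$ was originally given. There is a $k$-linear surjection
\[
H^1_{dR}(A/k_0)\otimes_\Q k\to H^1_{dR}(A/k_0)\otimes_{k_0}k,
\]
whose reduction modulo $\fp$ intertwines the crystalline Frobenius at $p$ with $\pi^*$. Choosing a section of this surjection, we see that the entries of $\pi$ on $H$ modulo $\fp$ are the values at $\alpha_p$ of fixed linear forms over $k$. The same argument for $A_0$ applies to the residues of the $\tau(\varpi)$ with $\tau\notin\Phi$, which are non-zero.

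Thus $U_\fp=\rho(\alpha_p)$ for a fixed rational map $\rho$ over $k$ whose denominators do not vanish at $\alpha_p$. Let $Z$ be the closure of the image under $\rho$ of the part of $Z_0$ where the denominators are non-zero. Then $\dim Z\leq e$, and $U_\fp$ lies on $Z$ for all but finitely many $\fp$. Lemma \ref{lemdens} and Theorem \ref{th3} give $X/\log X=O(X^{(e+1)s/g})$, so $e+1\geq g/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Here $\Phi=\{\tau\}$ and $n=g=r+s$, so $g/s-1=r/s$. We show that the periods of $A_0$ can be omitted from the preceding proof.

Put $\chi=(-1)^gP_\fp(0)\in\cO_K$, an element of norm $p^g$. By Lemma \ref{lemval}, $\chi$ generates the same ideal as $\varpi^r\bar\varpi^s$. Every unit of an imaginary quadratic field is a twelfth root of unity. So if $\lambda=\bar\tau(\varpi)\in\Z_p^\times$, and $F$ is the matrix of $\pi$ on $D^-$, then
\[
\det F=\bar\tau(\chi)=\zeta\lambda^{r-s}p^s,\qquad\zeta^{12}=1.
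\]
The matrix $F'=pF^{-1}$ represents $\pi^\dagger$ on $D^-$, so it is the transpose of the matrix of $\pi$ on $D^+$ in the dual basis. Thus the entries of both $F$ and $F'$ modulo $p$ are fixed linear forms in the $p$-th components of the finite periods of $A$.

By Lemma \ref{lemval}, some $r\times r$ minor $m$ of $F$ is non-zero modulo $p$. Let $m'$ be the complementary $s\times s$ minor of $F'$. Jacobi's identity for the minors of an inverse matrix gives
\[
m=\pm\det F\cdot p^{-s}m'=\pm\zeta\lambda^{r-s}m'.
\]
Hence $m'$ is also non-zero modulo $p$, and
\begin{equation}
\label{eqlam}
\lambda^{12(r-s)}=(m/m')^{12}.
\end{equation}

Now let $Z_0$ be the spectrum of the algebra generated by the finite periods of $A$ alone. There are finitely many possible positions for the minor $m$. For each of them, since $r>s$, the equation \eqref{eqlam} defines a finite cover of the open subset $mm'\neq0$ of $Z_0\otimes k$. For all but finitely many $\fp$, the matrix $U_\fp=\lambda^{-1}F\bmod p$ lies on the closure of the image of one of these covers. So it lies on a fixed variety of dimension at most $\dim Z_0$. As before, Lemma \ref{lemdens} and Theorem \ref{th3} give $\dim Z_0\geq r/s$.
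\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The curve and its Jacobian have the same finite periods. By Zarhin's theorem \cite{Zar04}, the hypotheses on $f$ imply that the geometric endomorphism ring of the Jacobian is $\Z[\zeta_3]$. The forms $x^{i-1}dx/y^j$, with $j\in\{1,2\}$ and $0<i<jm/3$, are a basis of the holomorphic differentials. So
\[
r=\lceil2m/3\rceil-1,\qquad s=\lceil m/3\rceil-1.
\]
We find that $r=2s$ if $m\equiv1\bmod3$, and that $r=2s+1$ otherwise. Now apply Theorem \ref{th1}.
\end{proof}

\begin{remark}
These proofs use only that the relations hold on a subset of $S$ with $X^{1-o(1)}$ elements of norm at most $X$. So the same bounds hold if $\A$ is replaced by the analogous ring formed from the rational primes below any such subset.
\end{remark}

%
%
\section{Periods}
\label{secper}

\subsection{Complex periods}
In the analogy of \cite{Ros20}, the Frobenius matrix over $\A$ takes the place of the complex period matrix. Theorem \ref{th1} then corresponds to a lower bound for the transcendence degree of the field generated by the periods and quasi-periods of $A$. The classical result of this kind is Chudnovsky's bound of $2$ \cite{Chu84}. Far stronger results on complex periods have recently been announced in \cite{OAI26} (see \cite{Xia26} for statements). They are not used here.

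\subsection{What remains open}
Suppose that $K$ is imaginary quadratic, and that the Mumford--Tate group of $A$ is the full group of unitary similitudes. One expects that the matrices $U_\fp$ satisfy no relations except those saying that they have rank $r$. These relations define a variety of dimension $g^2-s^2$, whereas we have excluded only varieties of dimension less than $r/s$. Our argument also does not say which of the periods are independent.

When $r=s$, Theorem \ref{th3} gives $O(X^{1/2})$ for a point and only $O(X)$ for a curve, so it just fails to produce two independent periods. Our theorems do not apply to a non-CM elliptic curve over $\Q$, which is expected to have two algebraically independent finite periods. They also say nothing about finite multiple zeta values.

\begin{thebibliography}{99}

\bibitem{Bac26} H.~Bachmann, \emph{There are infinitely many non-Wolstenholme and non-Wieferich primes}, arXiv:2612.09531.

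\bibitem{BBM82} P.~Berthelot, L.~Breen and W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math.\ 930, Springer, 1982.

\bibitem{Bom73} E.~Bombieri, \emph{Counting points on curves over finite fields (d'apr\`es S.~A.~Stepanov)}, S\'eminaire Bourbaki 1972/73, Exp.~430.

\bibitem{Bos01} J.-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ.\ Math.\ IH\'ES \textbf{93} (2001), 161--221.

\bibitem{BGS94} J.-B.~Bost, H.~Gillet and C.~Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J.\ Amer.\ Math.\ Soc.\ \textbf{7} (1994), 903--1027.

\bibitem{Chu84} G.~V.~Chudnovsky, \emph{Contributions to the theory of transcendental numbers}, Math.\ Surveys Monogr.\ 19, Amer.\ Math.\ Soc., 1984.

\bibitem{Fal83} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent.\ Math.\ \textbf{73} (1983), 349--366.

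\bibitem{Fal91} G.~Faltings, \emph{Diophantine approximation on abelian varieties}, Ann.\ of Math.\ \textbf{133} (1991), 549--576.

\bibitem{LR99} M.~Laurent and D.~Roy, \emph{Criteria of algebraic independence with multiplicities and interpolation determinants}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{351} (1999), 1845--1870.

\bibitem{LZ25a} F.~Luca and W.~Zudilin, \emph{Irrationality and transcendence questions in the `poor man's ad\`ele ring'}, Ramanujan J.\ \textbf{67} (2025), Paper No.~88.

\bibitem{LZ25b} F.~Luca and W.~Zudilin, \emph{Poor man's transcendence for Frobenius traces of elliptic curves}, preprint, 2025.

\bibitem{Mas96} D.~Masser, \emph{Specializations of endomorphism rings of abelian varieties}, Bull.\ Soc.\ Math.\ France \textbf{124} (1996), 457--476.

\bibitem{Mat86} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ.\ Press, 1986.

\bibitem{Mat26} T.~Matsusaka, \emph{One of the numbers $Z_{\mathcal A}(3)$ and $Z_{\mathcal A}(5)$ is non-zero}, arXiv:2611.36287.

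\bibitem{MS26} T.~Matsusaka and S.~Seki, \emph{Some results on naive transcendence in the ring of integers modulo infinitely large primes}, arXiv:2604.25566.

\bibitem{MM74} B.~Mazur and W.~Messing, \emph{Universal extensions and one dimensional crystalline cohomology}, Lecture Notes in Math.\ 370, Springer, 1974.

\bibitem{OAI26} OpenAI, \emph{Monodromy and algebraic relations among periods}, preprint, December 2026.

\bibitem{Phi86} P.~Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull.\ Soc.\ Math.\ France \textbf{114} (1986), 355--383.

\bibitem{PR94} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Ros18} J.~Rosen, \emph{Sequential periods of the crystalline Frobenius}, preprint, 2018.

\bibitem{Ros20} J.~Rosen, \emph{A finite analogue of the ring of algebraic numbers}, J.\ Number Theory \textbf{208} (2020), 59--71.

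\bibitem{Shi63} G.~Shimura, \emph{On analytic families of polarized abelian varieties and automorphic functions}, Ann.\ of Math.\ \textbf{78} (1963), 149--192.

\bibitem{Tsu26} Y.~Tsuruta, \emph{On the finite transcendence of Frobenius traces for abelian varieties over $\Q$}, arXiv:2605.17674.

\bibitem{Xia26} L.~Xiang, \emph{Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values}, arXiv:2612.21001.

\bibitem{Zar04} Yu.~G.~Zarhin, \emph{The endomorphism rings of Jacobians of cyclic covers of the projective line}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{136} (2004), 257--267.

\end{thebibliography}

\end{document}
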